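\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Han}{\operatorname{Han}}
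\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}

\title[Multipliers in the $H^p$ scale]{Multipliers and factorization in the $H^p$ scale of a complete Nevanlinna--Pick space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete Nevanlinna--Pick space $\cH$ is known to have the same multipliers as its weak product $\cH\odot\cH$. We extend this theorem to all exponents. We construct spaces $\cH^p$, $0<p\le\infty$, which agree isometrically with $\cH\odot\cH$, $\cH$ and $\Mult(\cH)$ for $p=1,2,\infty$, and show that $\Mult(\cH^p,\cH^q)=\cH^r$ whenever $1/q=1/p+1/r$. The identity is isometric for $q\ge1$, and this threshold is sharp. For $1\le p<\infty$, our spaces are renormings of the interpolation spaces of Aleman, Hartz, \mcc\ and Richter. It follows that all of those spaces have multiplier algebra $\Mult(\cH)$, and that Jones's complex interpolation theorem holds in every normalized complete Nevanlinna--Pick space.
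\end{abstract}

\maketitle

\section{Introduction}

The weak product $\cH\odot\cH$ of a reproducing kernel Hilbert space $\cH$ on a set $X$ consists of the functions $h$ for which
\[
 \|h\|_{\cH\odot\cH}=\inf\Big\{\sum_{n=1}^\infty\|f_n\|\,\|g_n\| : h=\sum_{n=1}^\infty f_ng_n,\ f_n,g_n\in\cH\Big\}
\]
is finite. This construction, which goes back to Coifman, Rochberg and Weiss \cite{CRW}, turns the Hardy space $H^2(\bD)$ into $H^1(\bD)$. Given function spaces $E_0,E_1$ on $X$, we write $\Mult(E_0,E_1)$ for the space of functions $\theta$ with $\theta E_0\subset E_1$, equipped with the operator norm, and we set $\Mult(E_0)=\Mult(E_0,E_0)$.

We are concerned with normalized complete Nevanlinna--Pick spaces, whose kernels have the form
\begin{equation}\label{eqn:kernel}
 K(z,w)=\frac1{1-\langle b(z),b(w)\rangle}.
\end{equation}
Here $b$ takes values in the open unit ball $\bB_d$ of a Hilbert space of dimension $d\le\infty$ and vanishes at a point $z_0\in X$. The Hardy, Dirichlet and Drury--Arveson spaces are examples; see \cite{AM}. Following work of Richter and Wick on first order Besov spaces \cite{RW}, Clou\^atre and Hartz \cite[Theorem 1.2]{CH} showed that for such $\cH$, the contractive multipliers of $\cH\odot\cH$ are exactly the sums $\sum_n\varphi_n\psi_n$ formed from two contractive columns of multipliers of $\cH$. Hartz \cite{Hartz} then proved that contractive columns are contractive rows, and concluded that
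\begin{equation}\label{eqn:known}
 \Mult(\cH\odot\cH)=\Mult(\cH)\quad\text{isometrically.}
\end{equation}

On the disc, \eqref{eqn:known} is a single instance of the isometric identity $\Mult(H^p,H^q)=H^r$, where $1/q=1/p+1/r$. This suggests the following problem.

\begin{quest}\label{quest}
Do $\cH\odot\cH$, $\cH$ and $\Mult(\cH)$ belong to a scale of spaces $\cH^p$ satisfying $\Mult(\cH^p,\cH^q)=\cH^r$?
\end{quest}

A scale for $1\le p<\infty$ was introduced by Aleman, Hartz, \mcc\ and Richter \cite{AHMRp}. The anti-dual of $\cH\odot\cH$ is a space $\Han(\cH)$ of Hankel symbols, and their spaces are the complex interpolation spaces
\[
 \cI^p=[\cH\odot\cH,\Han(\cH)]_{1-1/p}.
\]
They show that $\cI^2=\cH$, identify the dual of $\cI^p$, and obtain sharp pointwise estimates. As for multipliers, interpolation gives $\Mult(\cH)\subset\Mult(\cI^p)$ for $p\le2$. It gives neither the converse nor, since $H^\infty$ does not multiply BMOA, the same inclusion for $p>2$. We are not aware of a description of $\Mult(\cI^p)$ for general $\cH$ and any $p\ne1,2$. Moreover, on the disc the scale $\cI^p$ recovers the Hardy spaces only up to equivalence of norms.

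We start instead from the Riesz factorization. There is an algebra $\cR$ of operators on the full Fock space, a noncommutative version of $H^\infty$, each element $G$ of which determines a multiplier $\widehat G$ of $\cH$. If $G$ is invertible and $\widehat G(z_0)>0$, then $\widehat G$ has a canonical logarithm; details are in Section \ref{sec:prelim}. Let $\Omega$ be the vacuum vector. For $0<p\le\infty$, we define $(\cH^p,\|\cdot\|_p)$ by declaring its closed unit ball to be the pointwise closure of
\begin{equation}\label{eqn:def}
 \big\{\varphi\,\widehat G^{\,2/p} : \|\varphi\|_{\Mult(\cH)}\le1,\ G\in\cR\text{ invertible},\ \widehat G(z_0)>0,\ \|G\Omega\|\le1\big\}.
\end{equation}
If $\cH=H^2(\bD)$, this gives $H^p(\bD)$ with its usual norm. Our main result answers Question \ref{quest}.

\begin{thm}\label{thm:main}
Let $\cH$ be a normalized complete Nevanlinna--Pick space, and let $0<p,q,r\le\infty$ satisfy $1/q=1/p+1/r$.
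\begin{enumerate}[label=\normalfont{(\alph*)}]
\item The space $\cH^p$ is a quasi-Banach function space, and a Banach space if $p\ge1$. We have $\cH^1=\cH\odot\cH$, $\cH^2=\cH$ and $\cH^\infty=\Mult(\cH)$ with equality of norms.
\item If $f\in\cH^p$ and $g\in\cH^r$, then $\|fg\|_q\le\|f\|_p\|g\|_r$. Every element of $\cH^q$ is a product $fg$ for which equality holds.
\item If $q\ge1$, then $\Mult(\cH^p,\cH^q)=\cH^r$ with equality of norms.
\item If $q<1$, then $\Mult(\cH^p,\cH^q)=\cH^r$ and
\[
 \|\theta\|_{\Mult(\cH^p,\cH^q)}\le\|\theta\|_r\le C\|\theta\|_{\Mult(\cH^p,\cH^q)},
\]
where $C$ depends only on $p$ and $q$. For no $p=q<1$ can one take $C=1$.
\end{enumerate}
\end{thm}

The case $p=q=1$ of (c) is \eqref{eqn:known}. The case $p=r=2$ of (b) is the factorization theorem of Jury and Martin \cite{JM}, in the isometric form obtained in \cite{Hartz}. The idea of factoring functions in $\cH$ by passing to the Fock space is also due to Jury and Martin. Factorizations in the spirit of \eqref{eqn:def} for $p=1,2$ were studied in \cite{AHMRfree}.

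The proof has three steps. We first show that the logarithm of the outer factor of a positive multi-Toeplitz operator depends concavely on the operator (Proposition \ref{prop:concave}), which yields (b). Part (c) is then obtained from Kakutani's fixed point theorem (Theorem \ref{thm:fixed}). Both steps use Hartz's column-row theorem, but neither uses the theorem of \cite{CH} or an operator space structure on $\cH\odot\cH$. For (d), we show that each function in $\cH^p$ is dominated by a power of a function whose imaginary powers are multipliers (Theorem \ref{thm:majorant}). The main tool here is Kato's theorem on fractional powers of accretive operators.

The third step also identifies our spaces with those of \cite{AHMRp}.

\begin{thm}\label{thm:interp}
Let $\cH$ be a normalized complete Nevanlinna--Pick space and let $1<p<\infty$. Then
\[
 \cH^p=[\cH\odot\cH,\Mult(\cH)]_{1-1/p}=[\cH\odot\cH,\Han(\cH)]_{1-1/p}.
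\]
The three norms are equivalent, with constants depending only on $p$.
\end{thm}

On the disc, the first equality is a theorem of Jones \cite{Jones}. Together, the two theorems have the following consequence, in which the new scale no longer appears.

\begin{cor}
Let $\cH$ be a normalized complete Nevanlinna--Pick space. Then $\Mult(\cI^p)=\Mult(\cH)$ for all $1\le p<\infty$. If $1\le q<p<\infty$ and $1/q=1/p+1/r$, then $\Mult(\cI^p,\cI^q)=\cI^r$ and $\cI^q=\{fg: f\in\cI^p,\ g\in\cI^r\}$. The corresponding norms are equivalent, with constants independent of $\cH$. \qed
\end{cor}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cH$ is a separable space with kernel \eqref{eqn:kernel}, and $k_z=K(\cdot,z)$. Identifying points if necessary, we assume that $b$ is injective. We also assume that $b(X)$ has dense linear span, which determines $b$ up to a unitary. Sets of functions on $X$ carry the topology of pointwise convergence unless we say otherwise.

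\subsection{Multipliers and Herglotz functions}

We write $T_\varphi$ for multiplication by $\varphi\in\Mult(\cH)$, and $M_1^C(\cH)$ for the set of finite or infinite sequences $(\varphi_n)$ with $\sum_nT_{\varphi_n}^*T_{\varphi_n}\le I$. Hartz's theorem \cite[Theorem 1.2]{Hartz} states that every such sequence satisfies $\sum_nT_{\varphi_n}T_{\varphi_n}^*\le I$. Multiplying a row, a diagonal matrix and a column gives the form in which we use it.

\begin{lem}\label{lem:CR}
If $(\varphi_n),(\psi_n)\in M_1^C(\cH)$ and each $\theta_n$ is a contractive multiplier, then $\sum_n\varphi_n\theta_n\psi_n$ is a contractive multiplier. In particular, if $2^{-1/2}(\varphi,\psi)\in M_1^C(\cH)$, then $\varphi\psi$ is a contractive multiplier. \qed
\end{lem}

The letter $F$ always denotes a finite subset of $X$ containing $z_0$. Let $P_F$ be the orthogonal projection onto $\cH_F=\operatorname{span}\{k_z:z\in F\}$. Restriction to $F$ is a bijection from $\cH_F$ onto $\bC^F$, and $P_Ff$ agrees with $f$ on $F$. Through this bijection, any function $\varphi$ on $X$ acts on $\cH_F$ by multiplication. We denote this operator by $T_\varphi^F$ and its norm by $\|\varphi\|_F$. Then $\|\varphi\|_{\Mult(\cH)}=\sup_F\|\varphi\|_F$, and this number is at most $1$ if and only if the kernel $(1-\varphi(z)\ol{\varphi(w)})K(z,w)$ is positive semidefinite. The Nevanlinna--Pick property says that $\varphi|_F$ extends to a multiplier of norm $\|\varphi\|_F$.

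We call $V:X\to\bC$ a \emph{Herglotz function} if $(V(z)+\ol{V(w)})K(z,w)$ is positive semidefinite, that is, if $\Re T_V^F\ge0$ for all $F$. These functions form a closed convex cone. If $V$ is Herglotz and $h$ is holomorphic near the closed right half-plane, then von Neumann's inequality for the Cayley transforms of the operators $T^F_V$ gives
\begin{equation}\label{eqn:vN}
 \|h\circ V\|_{\Mult(\cH)}\le\sup_{\Re\zeta\ge0}|h(\zeta)|.
\end{equation}
For instance, $e^{-V}$ is a contractive multiplier.

\subsection{The Fock space}

Let $\cF$ be the Hilbert space with orthonormal basis $(e_\alpha)$ indexed by the words in $d$ letters, and let $\Omega=e_\emptyset$. Define isometries by $L_ie_\alpha=e_{i\alpha}$ and $R_ie_\alpha=e_{\alpha i}$, and let $\cR$ be the commutant of the $L_i$. We refer to \cite{DP,Popescu} for background.

For $x\in\bB_d$, let $\nu_x=\sum_\alpha\ol{x^\alpha}e_\alpha$. Since $\langle\nu_y,\nu_x\rangle=(1-\langle x,y\rangle)^{-1}$, we may regard $\cH$ as a subspace of $\cF$ by identifying $k_z$ with $\nu_{b(z)}$. Then $\Omega$ is the constant function $1$, and $P_\cH\xi$ is the function $z\mapsto\langle\xi,k_z\rangle$. The vector $\nu_x$ spans $\bigcap_i\ker(L_i^*-\ol{x_i})$, so every $A\in\cR$ satisfies
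\[
 A^*\nu_x=\ol{A(x)}\nu_x,\quad\text{where } A(x)=\langle A\Omega,\nu_x\rangle.
\]
Thus $A\mapsto A(x)$ is multiplicative, and $\widehat A(z)=A(b(z))$ defines a multiplier of $\cH$ with $\widehat A=P_\cH A\Omega$ and $T_{\widehat A}^*=A^*|_\cH$.

An element $A$ of $\cR$ is determined by $A\Omega$. Since $\nu_x=(I-\sum_i\ol{x_i}R_i)^{-1}\Omega$, there is a linear map $g\mapsto R_g$ from the span of the kernel functions into $\cR$ such that $R_g\Omega=g$, and hence $\widehat{R_g}=g$.

A bounded operator $S$ on $\cF$ is \emph{multi-Toeplitz} if $L_i^*SL_j=\delta_{ij}S$ for all $i,j$. Examples are the operators $A^*B$ with $A,B\in\cR$. The defining relation shows that a self-adjoint multi-Toeplitz operator $S$ is determined by $S\Omega$. Let $\cT_+$ be the convex cone of positive invertible multi-Toeplitz operators, let $\tau(S)=\langle S\Omega,\Omega\rangle$, and let $\cG$ be the set of invertible $G\in\cR$ with $G(0)>0$. The following factorization is due to Popescu \cite[Section 1]{Popescu}. We include the short proof.

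\begin{lem}\label{lem:outer}
For each $S\in\cT_+$ there is a unique $G_S\in\cG$ with $S=G_S^*G_S$, and
\begin{equation}\label{eqn:outer}
 G_S(x)=\frac{\langle S^{-1}\Omega,\Omega\rangle^{1/2}}{\langle S^{-1}\Omega,\nu_x\rangle}\qquad(x\in\bB_d).
\end{equation}
\end{lem}

\begin{proof}
For the equivalent inner product $\langle S\cdot,\cdot\rangle$, the $L_i$ are again isometries with orthogonal ranges. The orthogonal complement of these ranges is spanned by the unit vector $\xi=\langle S^{-1}\Omega,\Omega\rangle^{-1/2}S^{-1}\Omega$, so the vectors $L_\alpha\xi$ are orthonormal. By induction, a vector orthogonal to all of them is supported on words of length at least $n$ for every $n$, and therefore vanishes. Hence $Ae_\alpha=L_\alpha\xi$ defines an invertible element of $\cR$ with $A^*SA=I$ and $A(0)>0$, and we take $G_S=A^{-1}$. Conversely, if $S=G^*G$ with $G\in\cG$, then $S^{-1}\Omega=G(0)^{-1}G^{-1}\Omega$. This gives uniqueness and \eqref{eqn:outer}.
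\end{proof}

The holomorphic function $x\mapsto G_S(x)$ has no zeros in $\bB_d$. Let $\log G_S$ be its continuous logarithm that is real at $0$, and set
\[
 \ell_S(z)=(\log G_S)(b(z))\qquad(z\in X).
\]
The powers in \eqref{eqn:def} are $\widehat{G_S}^{\,s}=e^{s\ell_S}$. By \eqref{eqn:outer}, $\ell_S(z)$ is a smooth function of $S$, and $\ell_{cS}=\ell_S+\frac12\log c$ for $c>0$. Compressing the column $(A_jG_S^{-1})_j$ to $\cH$, we see that for $A_j\in\cR$,
\begin{equation}\label{eqn:domination}
 \sum_jA_j^*A_j\le S\quad\Longrightarrow\quad(\widehat{A_j}\,e^{-\ell_S})_j\in M_1^C(\cH).
\end{equation}

\subsection{Fractional powers}

Let $A$ be a bounded Hilbert space operator with $\Re A\ge\delta I$ for some $\delta>0$, and define its powers using the principal branch. Kato \cite[Theorem 1.1]{Kato} proved that for $0<\alpha<1/2$,
\[
 \|A^{*\alpha}\xi\|\le\tan\frac{\pi(1+2\alpha)}4\,\|A^\alpha\xi\|,\qquad
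 \Re\langle A^\alpha\xi,A^{*\alpha}\xi\rangle\ge\cos(\pi\alpha)\|A^\alpha\xi\|\,\|A^{*\alpha}\xi\|.
\]
Since the first estimate also applies to $A^*$, there is a constant $c_\alpha$, depending only on $\alpha$, such that
\begin{equation}\label{eqn:Kato}
 \|A^{*\alpha}\xi\|\le c_\alpha\|A^\alpha\xi\|,\qquad
 c_\alpha^{-1}\|A^\alpha\xi\|^2\le\Re\langle A^{2\alpha}\xi,\xi\rangle\le c_\alpha\|A^\alpha\xi\|^2.
\end{equation}

\section{Proof of the main result}\label{sec:proof}

It is convenient to use the parameter $s=2/p$. For $s\ge0$, let
\[
 B_s^0=\{\varphi e^{s\ell_S}:\|\varphi\|_{\Mult(\cH)}\le1,\ S\in\cT_+,\ \tau(S)\le1\},
\]
and let $B_s$ be its closure. By Lemma \ref{lem:outer}, $B^0_{2/p}$ is the set in \eqref{eqn:def}. Thus
\[
 \|f\|_p=\inf\{c>0:f/c\in B_{2/p}\},\qquad\cH^p=\{f:\|f\|_p<\infty\}.
\]
Each $f\in B_s$ satisfies $|f(z)|\le K(z,z)^{s/2}$, so $B_s$ is compact. It is also balanced and contains $1$. In particular, $\|f\|_p\le1$ if and only if $f\in B_{2/p}$.

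\subsection{Concavity implies H\"older's inequality}

On the disc, $\Re\ell_S$ is the Poisson integral of half the logarithm of the symbol of $S$, so the next result reduces to concavity of the logarithm.

\begin{prop}\label{prop:concave}
Let $S_0,S_1\in\cT_+$ and $0\le t\le1$. Then
\[
 \ell_{(1-t)S_0+tS_1}-(1-t)\ell_{S_0}-t\ell_{S_1}\qquad\text{and}\qquad\ell_{S_0+S_1}-\ell_{S_0}
\]
are Herglotz functions.
\end{prop}

\begin{proof}
Put $S_t=(1-t)S_0+tS_1$ and $\ell_t=\ell_{S_t}$. If $0<t<1$ and $h$ is small, then $S_t=\frac12(S_{t+h}+S_{t-h})$, so by \eqref{eqn:domination},
\[
 2^{-1/2}\big(e^{\ell_{t+h}-\ell_t},\,e^{\ell_{t-h}-\ell_t}\big)\in M_1^C(\cH).
\]
By Lemma \ref{lem:CR}, $m_h=\exp(\ell_{t+h}+\ell_{t-h}-2\ell_t)$ is a contractive multiplier. Hence the kernel $h^{-2}(1-m_h(z)\ol{m_h(w)})K(z,w)$ is positive semidefinite. Pointwise on $X$ we have $m_h=1+h^2\ell_t''+o(h^2)$, where the derivative is taken in $t$. Letting $h\to0$ shows that $-\ell_t''$ is Herglotz. The first assertion now follows from
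\[
 \ell_t-(1-t)\ell_0-t\ell_1=\int_0^1\big(\min(t,u)-tu\big)(-\ell_u'')\,du.
\]
For the second, apply the first to $S_0/(1-t)$ and $S_1/t$, and let $t\to0$.
\end{proof}

The following proposition is part (b) of Theorem \ref{thm:main}. We refer to the inequality in it as H\"older's inequality.

\begin{prop}\label{prop:Holder}
For all $s,t\ge0$, we have $B_sB_t=B_{s+t}$.
\end{prop}

\begin{proof}
Clearly $B^0_{s+t}\subset B_s^0B_t^0$. For the converse, we may assume that $s+t>0$. Given $S_0,S_1\in\cT_+$ with $\tau(S_j)\le1$, let $S=(sS_0+tS_1)/(s+t)$. Then $\tau(S)\le1$, and by Proposition \ref{prop:concave},
\[
 e^{s\ell_{S_0}}e^{t\ell_{S_1}}=e^{-V}e^{(s+t)\ell_S}
\]
for a Herglotz function $V$. Since $e^{-V}$ is a contractive multiplier, $B_s^0B_t^0=B_{s+t}^0$. The identity passes to closures because multiplication is continuous and $B_s\times B_t$ is compact.
\end{proof}

\begin{prop}\label{prop:endpoints}
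If $0<p\le1$, then $\|f+g\|_p^p\le\|f\|_p^p+\|g\|_p^p$. Moreover, $B_0$, $B_1$ and $B_2$ are the closed unit balls of $\Mult(\cH)$, $\cH$ and $\cH\odot\cH$, respectively.
\end{prop}

\begin{proof}
Let $s=2/p\ge2$, let $f_j=\varphi_je^{s\ell_{S_j}}\in B_s^0$ for $j=0,1$, and let $t_0,t_1>0$ have sum $1$. Put $S=t_0S_0+t_1S_1$ and $V_j=\ell_S-\ell_{t_jS_j}$. Each $V_j$ is Herglotz by Proposition \ref{prop:concave}, and $(e^{-V_0},e^{-V_1})\in M_1^C(\cH)$ by \eqref{eqn:domination}. Thus Lemma \ref{lem:CR} shows that
\[
 t_0^{1/p}f_0+t_1^{1/p}f_1=\Big(\sum_{j=0}^1e^{-V_j}\big(\varphi_je^{-(s-2)V_j}\big)e^{-V_j}\Big)e^{s\ell_S}\in B_s^0.
\]
Hence $t_0^{1/p}B_s+t_1^{1/p}B_s\subset B_s$, which is the first assertion.

The statement about $B_0$ is clear. Since $\|e^{\ell_S}\|_\cH\le\|G_S\Omega\|=\tau(S)^{1/2}$, the set $B_1$ lies in the unit ball of $\cH$. Conversely, let $g\in\cH_F$ with $\|g\|<1$, and let $S=(1-\|g\|^2)I+R_g^*R_g$. Then $\tau(S)=1$ and $ge^{-\ell_S}$ is a contractive multiplier by \eqref{eqn:domination}, so $g\in B_1^0$. Such functions are dense in the unit ball of $\cH$.

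Finally, the unit ball of $\cH\odot\cH$ is the norm closed convex hull of $B_1B_1=B_2$. But $B_2$ is closed, and it is convex by the first assertion.
\end{proof}

\begin{exa}\label{exa:Hardy}
Let $\{0\}\subsetneq X\subset\bD$ and $b(z)=z$, so that $\cF=H^2(\bD)$ and $\cR=H^\infty(\bD)$. Then $B_{2/p}$ consists of the restrictions to $X$ of the functions in the unit ball of $H^p(\bD)$. For $p=\infty$ this follows from the theorems of Pick and Montel, which also give one inclusion for $p<\infty$. For the other, it suffices to consider $f\in H^\infty$ with $\|f\|_{H^p}<1$. Then $f=\varphi G^{2/p}$ with $|\varphi|\le1$, where $G$ is the outer function with $|G|^{2/p}=|f|+\eps$ on the circle, and $\|G\|_{H^2}\le1$ for small $\eps>0$.
\end{exa}

\subsection{Contractive multipliers lie in the unit ball}

We now prove the converse of H\"older's inequality. If $\theta$ maps $B_{2-s}$ into $B_2$, then for each $S$ the function $\theta e^{(2-s)\ell_S}$ is essentially a contractive multiple of some $e^{2\ell_{S'}}$. The point is to arrange that $S'=S$. Fixed point theorems have been used to find majorants in the theory of BMO-regular lattices; see \cite{Kislyakov}.

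\begin{thm}\label{thm:fixed}
Let $s,t\ge0$ with $s+t\le2$. If $\theta:X\to\bC$ satisfies $\theta B_t\subset B_{s+t}$, then $\theta\in B_s$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:Holder}, $\theta B_{2-s}=\theta B_tB_{2-s-t}\subset B_2$. Fix $F$ and $0<\eps<1$, and let
\[
 \cS=\operatorname{conv}\{\eps I+R_g^*R_g: g\in\cH_F,\ \|g\|^2\le1-\eps\}\subset\cT_+.
\]
This is a compact convex subset of a finite dimensional space, and $\tau\le1$ on $\cS$. For $S\in\cS$, put
\[
 h_S=(1-\eps)\theta e^{(2-s)\ell_S},\qquad
 \Gamma(S)=\{S'\in\cS:\|h_Se^{-2\ell_{S'}}\|_F\le1\}.
\]
The graph of $\Gamma$ is closed, since $\ell_S|_F$ depends continuously on $S$.

To see that $\Gamma(S)$ is not empty, write $h_S=(1-\eps)f_1f_2$ with $f_1,f_2\in B_1$. Let $g_j=(1-\eps)^{1/2}P_Ff_j$ and
\[
 S'=\eps I+\tfrac12(R_{g_1}^*R_{g_1}+R_{g_2}^*R_{g_2})\in\cS.
\]
By \eqref{eqn:domination} and Lemma \ref{lem:CR}, $g_1g_2e^{-2\ell_{S'}}$ is a contractive multiplier. As $g_1g_2=h_S$ on $F$, we have $S'\in\Gamma(S)$.

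To see that $\Gamma(S)$ is convex, let $S'=t_0S_0+t_1S_1$ be a convex combination of two of its elements. Choose contractive multipliers $\varphi_j$ that agree with $h_Se^{-2\ell_{S_j}}$ on $F$, and put $u_j=t_j^{1/2}e^{\ell_{S_j}-\ell_{S'}}$. Then $(u_0,u_1)\in M_1^C(\cH)$ by \eqref{eqn:domination}, and
\[
 u_0\varphi_0u_0+u_1\varphi_1u_1=h_Se^{-2\ell_{S'}}\quad\text{on }F.
\]
Lemma \ref{lem:CR} gives $S'\in\Gamma(S)$.

By Kakutani's fixed point theorem, there exists $S\in\cS$ with $S\in\Gamma(S)$, which means that $(1-\eps)\|\theta e^{-s\ell_S}\|_F\le1$. By the Nevanlinna--Pick property, $(1-\eps)\theta$ agrees on $F$ with an element of $B_s^0$. Since $F$ and $\eps$ were arbitrary, $\theta\in B_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (c)]
Proposition \ref{prop:Holder} and Theorem \ref{thm:fixed} show that if $q\ge1$, then
\begin{equation}\label{eqn:sup}
 \|\theta\|_r=\sup\{\|\theta f\|_q:\|f\|_p\le1\}
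\end{equation}
for every function $\theta$. Taking $q=1$, we see that $\|\cdot\|_r$ satisfies the triangle inequality for all $r\ge1$. Exponents below $1$ and the three special spaces are covered by Proposition \ref{prop:endpoints}. Each $\cH^p$ is complete because its unit ball is pointwise bounded and pointwise closed. This proves (a). In particular, multipliers between these spaces are bounded by the closed graph theorem, and (c) follows from \eqref{eqn:sup}.
\end{proof}

\subsection{Herglotz majorants}

The imaginary powers of $e^{\ell_S}$ are not bounded uniformly in $S$, even on the disc. In order to use the three lines theorem, we need better factors. For $1<\kappa<2$ and $N\ge1$, let $\cW(\kappa,N)$ be the set of functions $U$ on $X$ such that $U-1$ is Herglotz and
\[
 \|U^{\kappa/u}\|_u\le N^{1/u}\qquad\text{for all }0<u\le\infty.
\]
This set is closed and pointwise bounded, hence compact. By \eqref{eqn:vN}, its elements satisfy
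\begin{equation}\label{eqn:imag}
 \|U^{iy}\|_{\Mult(\cH)}\le e^{\pi|y|/2}\qquad(y\in\bR).
\end{equation}
They play a role similar to that of the $A_1$ majorants in Rubio de Francia's extrapolation method.

\begin{thm}\label{thm:majorant}
Let $0<p<\infty$ and $1<\kappa<2$. There is a constant $N=N(p,\kappa)$, independent of $\cH$, such that every $f$ with $\|f\|_p\le1$ can be written as $f=\varphi U^{\kappa/p}$, where $\varphi$ is a contractive multiplier and $U\in\cW(\kappa,N)$.
\end{thm}

We construct $U$ from a Sarason function, as used in \cite{AHMRfac}. For $g\in\cH_F$, let
\[
 V_g=2T_g^*g-\|g\|^2\in\cH_F,\qquad U_g=1+V_g,\qquad A_g=I+R_{V_g}.
\]
Then $V_g(z_0)=\|g\|^2$, so $(\Re R_{V_g})\Omega=T_g^*g=R_g^*R_g\Omega$. Both operators in this identity are self-adjoint and multi-Toeplitz, and therefore
\begin{equation}\label{eqn:ReA}
 \Re A_g=I+R_g^*R_g.
\end{equation}
Part (c) of the next lemma is a substitute for M.~Riesz's theorem on conjugate functions.

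\begin{lem}\label{lem:Sarason}
Let $1<\kappa<2$, $\beta=(\kappa-1)/2$, $g\in\cH_F$ and $N_g=\|A_g^{\kappa/2}\Omega\|^2$.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $N_g\ge(1+\|g\|^2)^\kappa$ and $U_g\in\cW(\kappa,N_g)$.
\item The function $g^2/U_g$ is a contractive multiplier.
\item $N_g\le C_\kappa\big(1+\|P_F(U_g^\beta g)\|^2\big)$, where $C_\kappa$ depends only on $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=A_g$ and $U=U_g=\widehat A$. Compressing \eqref{eqn:ReA} to $\cH$ gives
\begin{equation}\label{eqn:ReU}
 \Re T_U\ge I+T_g^*T_g.
\end{equation}

(a) By \eqref{eqn:ReU}, $U-1$ is Herglotz. We have $\Re A(x)\ge1$ on $\bB_d$ and $A(0)=1+\|g\|^2$. Hence $G=A^{\kappa/2}$ belongs to $\cG$, and $S=G^*G$ satisfies $\ell_S=\frac\kappa2\log U$ with the principal logarithm. Since $\tau(S)=N_g\ge G(0)^2$, both claims follow, the second one by the definition of $\|\cdot\|_u$ applied to $S/N_g$.

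(b) Let $\varphi=2g/(U+1)$ and $\psi=(U-1)/(U+1)$. For $f\in\cH$ and $h=f/(U+1)$, inequality \eqref{eqn:ReU} gives
\[
 \|f\|^2-\|\psi f\|^2=4\Re\langle Uh,h\rangle\ge4\|gh\|^2=\|\varphi f\|^2.
\]
Applying this to $\psi^nf$ and summing, we find that $(\varphi\psi^n)_{n\ge0}\in M_1^C(\cH)$. By Lemma \ref{lem:CR}, $\sum_n\varphi^2\psi^{2n}=\varphi^2/(1-\psi^2)=g^2/U$ is a contractive multiplier.

(c) Both $\beta$ and $\gamma=1-\kappa/2$ lie in $(0,1/2)$. Since $\gamma+2\beta=\kappa/2$ and $2\gamma+2\beta=1$, Kato's estimate \eqref{eqn:Kato} with $\alpha=\gamma$ and $\xi=A^{2\beta}\Omega$ yields
\[
 N_g\le c_\gamma\Re\langle A^{2\beta}\Omega,A\Omega\rangle.
\]
The vector $A\Omega=2T_g^*g+1-\|g\|^2$ belongs to $\cH$, and $P_\cH A^{2\beta}\Omega=U^{2\beta}$. Therefore
\[
 \langle A^{2\beta}\Omega,A\Omega\rangle=2\langle U^{2\beta}g,g\rangle+(1-\|g\|^2)(1+\|g\|^2)^{2\beta}.
\]
The last summand is at most $1$ because $2\beta<1$. A second application of \eqref{eqn:Kato}, this time to the operator $T_U^F$ on $\cH_F$, shows that
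\[
 \Re\langle U^{2\beta}g,g\rangle=\Re\langle(T_U^F)^{2\beta}g,g\rangle\le c_\beta\|P_F(U^\beta g)\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:majorant}]
Let $n=\lceil1/p\rceil$, so that $s=1/(np)\in(0,1]$, and put $N=(2C_\kappa)^{1/s}$. The set of products $\varphi U^{\kappa/p}$ as in the statement is compact. It therefore suffices to show that for each $f\in B_{2/p}^0$ and each $F$, one of these products agrees with $f$ on $F$. Write $f=\varphi_0\theta^{2n}$, where $\varphi_0$ is a contractive multiplier and $\theta=e^{s\ell_S}\in B_s$.

Define a continuous map $\Lambda:\cH_F\to\cH_F$ by
\[
 \Lambda(g)=\theta\,U_g^{(1-s\kappa)/2}\quad\text{on }F.
\]
Suppose that $g=t\Lambda(g)$ for some $t\in[0,1]$. Then $U_g^\beta g=t\theta U_g^{(1-s)\kappa/2}$ on $F$. By H\"older's inequality and Lemma \ref{lem:Sarason} (a),
\[
 \|P_F(U_g^\beta g)\|^2\le\|\theta U_g^{(1-s)\kappa/2}\|_2^2\le N_g^{1-s}.
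\]
Since $N_g\ge1$, part (c) of the lemma gives $N_g\le2C_\kappa N_g^{1-s}$. Consequently,
\[
 (1+\|g\|^2)^\kappa\le N_g\le N.
\]
In particular, the solutions of $g=t\Lambda(g)$, $0\le t\le1$, form a bounded set, so $\Lambda$ has a fixed point $g$ by Schaefer's theorem. The same estimate shows that $U=U_g\in\cW(\kappa,N)$. On $F$ we have $\theta^2=(g^2/U)U^{s\kappa}$, and hence
\[
 f=\varphi_0\,(g^2/U)^n\,U^{\kappa/p}.
\]
Lemma \ref{lem:Sarason} (b) completes the proof.
\end{proof}

\subsection{Exponents below one}

H\"older's inequality and the next two propositions prove part (d) of Theorem \ref{thm:main}.

\begin{prop}
Let $0<p,q,r\le\infty$ with $1/q=1/p+1/r$. If $\|\theta f\|_q\le\|f\|_p$ for all $f\in\cH^p$, then $\|\theta\|_r\le C$, where $C$ depends only on $p$ and $q$.
\end{prop}

\begin{proof}
Suppose first that $r<\infty$. We may assume that $p<\infty$, since otherwise it suffices to take $f=1$. Let $\eta=q/r\in(0,1)$, $\kappa=3/2$ and $N=N(q,\kappa)$. Fix $F$, and choose $U\in\cW(\kappa,N)$ for which
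\[
 m=\|\theta U^{-\kappa/r}\|_F
\]
is minimal. Since $\|\theta U^{\kappa/p}\|_q\le N^{1/p}$, Theorem \ref{thm:majorant} provides $W\in\cW(\kappa,N)$ with $\|\theta U^{\kappa/p}W^{-\kappa/q}\|_F\le N^{1/p}$. Consider
\[
 \Phi(\zeta)=e^{(\zeta-\eta)^2}\,\theta\,U^{\kappa(\zeta/q-1/r)}\,W^{-\kappa\zeta/q}.
\]
Restricted to $F$, this is an entire function of $\zeta$ that is bounded on the strip $0\le\Re\zeta\le1$. By \eqref{eqn:imag}, we have $\|\Phi(iy)\|_F\le C_1m$ and $\|\Phi(1+iy)\|_F\le C_1$, where $C_1$ depends only on $p$ and $q$. Since $\Phi(\eta)=\theta W^{-\kappa/r}$, minimality and the three lines theorem give
\[
 m\le\|\Phi(\eta)\|_F\le C_1m^{1-\eta}.
\]
Thus $m\le C_1^{1/\eta}$. By the Nevanlinna--Pick property, $\theta$ agrees on $F$ with a function of $\cH^r$-norm at most $C_1^{1/\eta}N^{1/r}$. As $F$ was arbitrary, the same bound holds for $\|\theta\|_r$.

Now let $r=\infty$, so that $p=q$, and let $1/u=1/2+1/p$. If $g$ is a unit vector in $\cH$, then $\|\theta gf\|_u\le\|\theta f\|_p\le\|f\|_p$ for all $f\in\cH^p$. The first case, applied to $\theta g$, shows that $\|\theta g\|_2\le C$. Hence $\|\theta\|_{\Mult(\cH)}\le C$.
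\end{proof}

\begin{prop}
For each $0<p<1$, there are a two dimensional normalized complete Nevanlinna--Pick space $\cH$ and a function $\theta$ with $\|\theta\|_{\Mult(\cH^p)}<\|\theta\|_{\Mult(\cH)}$.
\end{prop}

\begin{proof}
Let $s=2/p>2$ and $0<a,w<1$. We use Example \ref{exa:Hardy} with $X=\{0,w\}$, and take $\theta(z)=(z+a)/(1+az)$. The Schwarz--Pick lemma shows that $\|\theta\|_{\Mult(\cH)}=1$. Suppose that $\|\theta\|_{\Mult(\cH^p)}=1$ for all $a$ and $w$.

This norm is attained. After discarding an inner factor, we obtain an outer function $G$ with $\|G\|_{H^2}\le1$ and $\|(\theta G^s)|_X\|_p=1$. In particular, $\theta G^s$ has minimal $H^p$-norm among the functions with the same values on $X$. H\"older's inequality applied to $(\theta G)G^{s-1}$ forces $\|(\theta G)|_X\|_\cH=1$, so $\theta G$ is a linear combination of $1$ and $(1-wz)^{-1}$. It vanishes at $-a$, and hence $G$ is a multiple of $(1+az)/(1-wz)$. We conclude that
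\[
 f_{a,w}(z)=(z+a)(1+az)^{s-1}(1-wz)^{-s}
\]
has minimal $H^p$-norm given its values at $0$ and $w$.

As $(a,w)\to(1,0)$, the functions $f_{a,w}$ converge uniformly on $\bD$ to $(1+z)^s$. If $h\in H^p$ satisfies $h(0)=1$ and $h'(0)=s$, then the linear polynomial interpolating $f_{a,w}-h$ at $0$ and $w$ tends to zero. Minimality therefore implies that $\|h\|_{H^p}^p\ge\|(1+z)^s\|_{H^p}^p=2$. However, consider
\[
 h(z)=c^{-1}(z+c)(1+cz)^{s-1},\qquad c=\frac1{s-1}=e^{-x},\quad x>0.
\]
Then $h(0)=1$, $h'(0)=s$ and $p=1-\tanh(x/2)$, so
\[
 \|h\|_{H^p}^p=c^{-p}(1+c^2)=2\exp\Big(\int_0^x\tanh t\,dt-x\tanh\frac x2\Big)<2
\]
by strict concavity of $\tanh$ on $(0,\infty)$. This is a contradiction.
\end{proof}

\section{\texorpdfstring{$\cH^p$}{Hp} as an interpolation space}

In this section we prove Theorem \ref{thm:interp}. We refer to \cite[Chapter 4]{BL} for the complex method. Conjugate exponents are denoted by a prime, and the constants implicit in $\lesssim$ and $\approx$ depend only on the exponents. Since $1\in B_s$ for all $s$, H\"older's inequality shows that $\cH^q\subset\cH^p$ contractively for $p\le q$.

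We need a truncation. For $U\in\cW(\kappa,N)$ and $\lambda>0$, put $m_\lambda=\lambda/(\lambda+U)$. If $\alpha>0$, then $m_\lambda^\alpha$ is a contractive multiplier by \eqref{eqn:vN}, and it tends to $1$ pointwise as $\lambda\to\infty$. The associated contractions on $\cH$ thus tend to $I$ weakly, and hence strongly. Therefore
\begin{equation}\label{eqn:approx}
 \lim_{\lambda\to\infty}\|m_\lambda^\alpha f-f\|_u=0\qquad(f\in\cH^u,\ u=1,2),
\end{equation}
where the case $u=1$ follows by factoring $f$. Also by \eqref{eqn:vN}, the multiplier norm of $m_\lambda^2U^w$ is at most $\lambda^2e^{\pi|\Im w|/2}$ for $\Re w<2$. Being locally bounded and pointwise holomorphic, $w\mapsto m_\lambda^2U^w$ is a holomorphic $\Mult(\cH)$-valued function on this half-plane.

\subsection{Interpolating with the multiplier algebra}

The case $q=\infty$ of the next result is the first equality in Theorem \ref{thm:interp}.

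\begin{prop}\label{prop:interp}
Let $1<q\le\infty$, $0<\eta<1$ and $1/p=1-\eta+\eta/q$. Then $[\cH^1,\cH^q]_\eta=\cH^p$, and the interpolation norm satisfies $\|f\|_{[\eta]}\approx\|f\|_p$.
\end{prop}

\begin{proof}
Let $\kappa=3/2$ and $a(\zeta)=1-\zeta+\zeta/q$. We call a function on the strip $0\le\Re\zeta\le1$ admissible if it belongs to Calder\'on's space for the couple $(\cH^1,\cH^q)$.

Suppose that $\|f\|_p\le1$, and write $f=\varphi U^{\kappa/p}$ as in Theorem \ref{thm:majorant}. The functions
\[
 \Phi_\lambda(\zeta)=e^{(\zeta-\eta)^2}\varphi\,m_\lambda^2\,U^{\kappa a(\zeta)}
\]
are admissible, and $\Phi_\lambda(\eta)=m_\lambda^2f$. By \eqref{eqn:imag}, uniformly in $y\in\bR$ and $\lambda,\mu>0$,
\begin{gather*}
 \|\Phi_\lambda(iy)\|_1\lesssim1,\qquad\|\Phi_\lambda(1+iy)\|_q\lesssim1,\\
 \|\Phi_\lambda(iy)-\Phi_\mu(iy)\|_1\lesssim\|(m_\lambda^2-m_\mu^2)U^\kappa\|_1.
\end{gather*}
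It follows that $\|m_\lambda^2f\|_{[\eta]}\lesssim1$ and
\[
 \|(m_\lambda^2-m_\mu^2)f\|_{[\eta]}\lesssim\|(m_\lambda^2-m_\mu^2)U^\kappa\|_1^{1-\eta}.
\]
By \eqref{eqn:approx}, $m_\lambda^2f$ converges in the interpolation space as $\lambda\to\infty$. Its limit is $f$, so $\|f\|_{[\eta]}\lesssim1$.

Conversely, let $f=\Phi(\eta)$ for an admissible function $\Phi$ of norm at most $1$. Given $h$ with $\|h\|_{p'}\le1$, write $h=\varphi U^{\kappa/p'}$ as in Theorem \ref{thm:majorant}. The $\cH^1$-valued function
\[
 \Psi(\zeta)=e^{(\zeta-\eta)^2}\varphi\,m_\lambda^2\,U^{\kappa(1-a(\zeta))}\,\Phi(\zeta)
\]
is bounded and continuous on the strip and holomorphic inside. The real part of $1-a(\zeta)$ equals $0$ on the left boundary line and $1/q'$ on the right one. Hence \eqref{eqn:imag} and H\"older's inequality give $\|\Psi(\zeta)\|_1\lesssim1$ on both lines, and so $\|m_\lambda^2hf\|_1=\|\Psi(\eta)\|_1\lesssim1$. Taking the pointwise limit as $\lambda\to\infty$, we obtain $\|hf\|_1\lesssim1$. By \eqref{eqn:sup}, $\|f\|_p\lesssim1$.
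\end{proof}

\subsection{Comparing the two scales}

It remains to show that $\cH^p$ and $\cH^{p'}$ are in duality under the inner product of $\cH$. This is where we need the freedom to choose $\kappa$ close to $1$.

\begin{prop}\label{prop:dual}
Let $1<p<2$ and $h\in\cH$. Then
\[
 \|h\|_{p'}\approx\sup\{|\langle f,h\rangle|:f\in\cH,\ \|f\|_p\le1\},
\]
where both sides may be infinite.
\end{prop}

\begin{proof}
Denote the supremum by $D$. Define $r\in(2,\infty)$ by $1/p=1/2+1/r$, so that also $1/2=1/p'+1/r$. Choose $\kappa\in(1,2)$ with $\alpha=\kappa/r<1/2$, and let $N=\max(N(p,\kappa),N(r,\kappa))$.

For $U\in\cW(\kappa,N)$, put $U_\lambda=m_\lambda U=\lambda(1-m_\lambda)$. By \eqref{eqn:vN}, the multiplier norm of $m_\lambda$ is at most $\lambda/(\lambda+1)$. Hence $U_\lambda$ is a multiplier with $\Re T_{U_\lambda}\ge\frac\lambda{\lambda+1}I$. The operator $T_{U_\lambda}^\alpha$ is multiplication by $U_\lambda^\alpha=m_\lambda^\alpha U^\alpha$. From the definition of $\cW(\kappa,N)$, and from \eqref{eqn:Kato} for $T_{U_\lambda}$ and its adjoint, we get
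\begin{equation}\label{eqn:weights}
 \|U_\lambda^\alpha\|_r\le N^{1/r},\qquad\|T_{U_\lambda}^{*\alpha}h\|\approx\|U_\lambda^\alpha h\|.
\end{equation}

Let $f\in\cH$ with $\|f\|_p\le1$. By Theorem \ref{thm:majorant}, $f=U^\alpha g$, where $U\in\cW(\kappa,N)$ and $g=\varphi U^{\kappa/2}$ satisfies $\|g\|\le N^{1/2}$. By \eqref{eqn:weights} and H\"older's inequality,
\[
 |\langle m_\lambda^\alpha f,h\rangle|=|\langle g,T_{U_\lambda}^{*\alpha}h\rangle|\lesssim\|U_\lambda^\alpha h\|\lesssim\|h\|_{p'}.
\]
In view of \eqref{eqn:approx}, this proves that $D\lesssim\|h\|_{p'}$.

Conversely, for every $U\in\cW(\kappa,N)$, the same two estimates give
\[
 \|U_\lambda^\alpha h\|\lesssim\|T_{U_\lambda}^{*\alpha}h\|=\sup_{\|g\|\le1}|\langle U_\lambda^\alpha g,h\rangle|\le N^{1/r}D.
\]
Letting $\lambda\to\infty$, we find that $\|U^{\kappa/r}h\|_2\lesssim D$. Theorem \ref{thm:majorant} now shows that $\|fh\|_2\lesssim D\|f\|_r$ for all $f\in\cH^r$, and \eqref{eqn:sup} yields $\|h\|_{p'}\lesssim D$.
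\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
By Proposition \ref{prop:interp}, we only have to show that $\cI^p=\cH^p$. We use three facts from \cite[Section 2]{AHMRp}, all of which hold isometrically. First, $\cI^2=\cH$. Second, $\cI^p=[\cH\odot\cH,\cH]_{2/p'}$ for $1<p<2$. Third, for these $p$, the space $\cI^{p'}\subset\cH$ is the anti-dual of $\cI^p$, and it acts on the dense subspace $\cH$ of $\cI^p$ through the inner product.

The first fact settles the case $p=2$. The second, together with Proposition \ref{prop:interp} for $q=2$, gives $\cI^p=\cH^p$ for $1<p<2$. By the third, $\cI^{p'}$ then consists of those $h\in\cH$ for which the supremum in Proposition \ref{prop:dual} is finite, and this supremum is an equivalent norm on it. Hence $\cI^{p'}=\cH^{p'}$. All constants depend only on $p$.
\end{proof}

\end{document}
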